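# Bertini theorems for terminal, canonical and klt fourfolds in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic $p\ge 13$, a general hyperplane section of a terminal, canonical or klt fourfold has singularities of the same type. For klt singularities the bound is optimal. We also show that the Bertini theorem fails for klt and for log canonical threefolds in characteristics 2 and 3.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A coefficient is *standard* if it equals $1-1/n$ for an integer $n\ge1$.

### Previous results

Sato and Takagi [ST] proved that a general hyperplane section of a terminal or canonical threefold pair is again terminal or canonical. They proved the same for klt threefold pairs with standard coefficients when $p>5$. Sato [Sa] then treated klt and log canonical (lc) threefolds for $p>3$. He also found klt surface singularities over imperfect fields of characteristic 2 and 3 that are not geometrically klt. To my knowledge, the Bertini problem has remained open for klt and lc threefolds with $p\le3$, and for fourfolds in every positive characteristic.

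In all dimensions, the Bertini theorem holds for strong $F$-regularity [SZ] and fails for $F$-rationality [PS]. The klt case of [ST] rests on the strong $F$-regularity of klt surface singularities, recently refined in [KS]. This does not extend to dimension three, however large $p$ is [CTW].

### New results

Call $(d,p)$ **admissible** if $d=2$ and $p\ge5$, or $d=3$ and $p\ge13$. Write $A_{X,\Delta}(G)$, or $A(G)$, for the log discrepancy of a divisor $G$ over $X$. For a klt pair, let $\operatorname{mld}(X,\Delta)$ be the minimum of $A(G)$ over all exceptional $G$. The pair is canonical if $\operatorname{mld}\ge1$ and terminal if $\operatorname{mld}>1$.

**Theorem A.** *Let $X\subset\mathbb P^N_k$ be a normal quasi-projective variety of dimension at least 3. Let $(X,\Delta)$ be klt with standard coefficients, and let $(d,p)$ be admissible. Then a general hyperplane section $H$ has an open subset $H^\circ$, with complement of codimension greater than $d$ in $H$, such that $(H^\circ,\Delta|_{H^\circ})$ is klt and*
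$$\operatorname{mld}(H^\circ,\Delta|_{H^\circ})\ge\operatorname{mld}(X,\Delta)\quad\text{or}\quad\operatorname{mld}(H^\circ,\Delta|_{H^\circ})>1.\tag{1}$$
*In particular, if $\dim X=4$, $p\ge13$ and $(X,\Delta)$ is terminal, canonical or klt, then so is $(H,\Delta|_H)$.*

Put $M_0=1$ and $M_{j+1}=M_j(M_j+1)$, so that $M_1,M_2,M_3,M_4=2,6,42,1806$.

**Theorem B.** *Let $n\ge3$ and $p<2M_{n-2}$. There is an affine klt variety $X$ of dimension $n$ over $k$ such that, for every locally closed embedding $X\subset\mathbb P^N_k$, a general hyperplane section is not lc.*

**Corollary.** *The Bertini theorem for klt singularities holds for all threefolds if and only if $p\ge5$, and for all fourfolds if and only if $p\ge13$.*

Together with [ST] and [Sa], Theorem B completes the answer to [ST, Question 1.1]. I do not settle the case of lc fourfolds with $p\ge13$.

Theorem A rests on two results over imperfect fields. A *log Fano pair* is a projective klt pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample.

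**Theorem C.** *Let $(d,p)$ be admissible. Let $(S,\Delta)$ be a log Fano pair of dimension $d-1$ with standard coefficients over an $F$-finite field $K=H^0(S,\mathcal O_S)$. Then $S_{\bar K}$ is normal, and $(S_{\bar K},\Delta_{\bar K})$ is klt with standard coefficients.*

For surfaces, Bernasconi and Tanaka [BT] proved geometric integrality when $p\ge7$. They also treated canonical del Pezzo surfaces when $p\ge11$.

**Theorem D.** *Let $(d,p)$ be admissible. Let $R$ be a $d$-dimensional local ring essentially of finite type over $k$, and let $(\operatorname{Spec}R,\Delta)$ be klt with standard coefficients. Suppose the residue of $s\in R$ is not a $p$-th power in the residue field. Then*
$$\operatorname{ord}_G(s-u^p)\le A(G)$$
*for every $u\in\operatorname{Frac}R$ and every divisor $G$ over $R$. The inequality is strict if $G$ is centred at the closed point.*

The passage to the geometric generic hyperplane follows [CGM] and [Sa]. The use of plt blow-ups together with $F$-adjunction follows [HW].

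## 2. Conventions and quoted results

A *pair* $(X,\Delta)$ consists of a normal integral scheme essentially of finite type over an $F$-finite field and an effective $\mathbb Q$-divisor with $K_X+\Delta$ $\mathbb Q$-Cartier. Log discrepancies are unchanged by étale base change. A divisor over $X_{\bar K}$ is defined, together with a normal model carrying it, over a finite extension of $K$, and it has the same log discrepancy there.

We use the following results.

**(Q1)** In dimension at most 3, log resolutions exist [CP] and can be chosen to carry a relatively ample exceptional divisor [KW]. The klt minimal model program (MMP) and the base point free theorem hold for excellent surfaces [Ta]. They also hold for birational projective morphisms of threefolds when $p>5$ [DW, BMP].

**(Q2)** Klt surface singularities are rational. Inversion of adjunction holds for surfaces, and so does Kawamata–Viehweg vanishing for projective morphisms from a surface with positive-dimensional image [Ko, Ta]. If $(S,C+\sum b_jB_j)$ is a plt surface pair, the coefficient of the different at $P\in C$ has the form
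$$1-\frac1r+\frac1r\sum k_jb_j .$$
Here $r\ge1$ and $k_j\ge0$ are integers independent of the $b_j$, and $k_j>0$ exactly when $P\in B_j$ [ST, proof of Lemma 5.2]. If the $b_j$ are nonzero and standard, then $\sum k_j\le1$ and the different has standard coefficients.

**(Q3)** A two-dimensional klt pair with standard coefficients is strongly $F$-regular if $p>5$ [ST, Theorem 1.2]. A one-dimensional klt pair is always strongly $F$-regular.

**(Q4)** Let $(Y,E+B)$ be a pair essentially of finite type over $k$, with $E=\lfloor E+B\rfloor$ prime. Suppose the normalization of $E$ with its different is strongly $F$-regular. Then $E$ is normal and $(Y,E+B)$ is purely $F$-regular near $E$ [Da, Theorem 4.1]. In particular, $(Y,cE+B)$ is strongly $F$-regular near $E$ for $0\le c<1$.

**(Q5)** Let $S$ be a surface over an algebraically closed field with $p>5$, underlying some log Fano pair. If $(S,\Gamma)$ is klt and $D$ is a Weil divisor with $D-K_S-\Gamma$ ample, then $H^1(S,\mathcal O_S(D))=0$ [ABL, Theorem 1.1].

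**(Q6)** Let $K$ be separably closed with $p\ge11$, and consider surfaces with $H^0(\mathcal O)=K$. By [BT], a surface underlying a log Fano pair has $H^1(\mathcal O)=0$. A regular del Pezzo surface is smooth [BT, Proposition 5.2]. A Mori fibration from a regular surface to a curve is a smooth conic bundle [BT, Proposition 2.18].

**(Q7)** Let $\Gamma$ be an integral curve on a regular surface $W$, proper over a separably closed field with $p\ne2$. If $(K_W+\Gamma)\cdot\Gamma<0$, then $\Gamma$ is an integral conic over $\kappa=H^0(\mathcal O_\Gamma)$ [Ko, Lemma 10.6]. Hence $\Gamma\cong\mathbb P^1_\kappa$.

## 3. Adjoining a $p$-th root

Let $(X,\Delta)$ be a pair with function field $\mathcal K$, and let $s\in\mathcal O(X)\setminus\mathcal K^p$. Let $X'\to X$ be the cover $t^p=s$, and let $\Delta'$ be the pull-back of $\Delta$. Divisors $G$ over $X$ correspond bijectively to divisors $G'$ over $X'$. Let $e\in\{1,p\}$ be the ramification index, and put
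$$m(G)=\max_{u\in\mathcal K}\operatorname{ord}_G(s-u^p).$$
The maximum exists because the valuation ring $V$ of $G$ is finite and free over $V^p$, with $1$ as a basis element.

**Lemma 3.1.** *We have $e=1$ if and only if $p\mid m(G)$. The scheme $X'$ is normal if and only if $m(G)\le1$ for all prime divisors $G\subset X$. In that case, for every $G$ over $X$,*
$$A_{X',\Delta'}(G')=e\Big(A_{X,\Delta}(G)-\frac{p-1}{p}\,m(G)\Big).\tag{2}$$

*Proof.* Let $u$ attain $m=m(G)$ and put $\theta=t-u$. Let $\varpi$ be a uniformizer of $V$. Let $V'$ be the normalization of $V[t]=V[\theta]$, and let $c$ be the valuation in $V'$ of the conductor.

Suppose $p\mid m$. By maximality, the residue of $(s-u^p)/\varpi^m$ is not a $p$-th power. Thus $V'=V[\theta/\varpi^{m/p}]$, $e=1$ and $c=(p-1)m/p$.

Suppose $p\nmid m$. Then $e=p$, and $V[\theta]$ has value semigroup $\langle p,m\rangle$. Thus $c=(p-1)(m-1)$.

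Since $X'$ is $S_2$, the normality criterion follows. On every model, the dualizing sheaf of the cover $t^p=s$ is the pull-back of the dualizing sheaf. Normalizing subtracts the conductor. Hence $A(G')-1=e(A(G)-1)-c$, which is (2). ∎

**Corollary 3.2.** *Let $(X,\Delta)$ be klt with standard coefficients, and suppose $m(G)\le A(G)$ for all $G$. Then $X'$ is normal and $(X',\Delta')$ is klt with standard coefficients. If $m(G)<A(G)$, then $A(G')=A(G)$ or $A(G')>1$.*

*Proof.* Prime divisors on $X$ have $m\le1$, and components of $\Delta$ have $m=0$. So $X'$ is normal and the coefficients are unchanged. By (2), $A(G')\ge eA(G)/p>0$. If $m(G)=0$, then $A(G')=A(G)$. If $0<m(G)<A(G)$, then $A(G')>e\,m(G)/p\ge1$. ∎

The next lemma produces the inequality $m\le A$. Case (i) is a valuative relative of the base change results for $F$-splittings in [SZ, GLP].

**Lemma 3.3.** *Let $X=\operatorname{Spec}R$ with $(R,\mathfrak m,\kappa)$ local, and let $\Delta$ have standard coefficients. Assume one of the following.*

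*(i) The residue of $s$ is not in $\kappa^p$, and $(X,\Delta)$ is strongly $F$-regular.*

*(ii) There is $u_0\in R$ such that $f=s-u_0^p\in\mathfrak m$ and $(X,\Delta+\frac{p-1}{p}\operatorname{div}f)$ is strongly $F$-regular.*

*Then $m(G)\le A_{X,\Delta}(G)$ for every $G$ over $X$.*

*Proof.* If $(X,\Theta)$ is strongly $F$-regular, then $R\to F^a_*R(\lceil p^a\Theta\rceil)$ splits for some $a\ge1$. This map factors through $F_*R(\lfloor p\Theta\rfloor)$, so $R\to F_*R(\lfloor p\Theta\rfloor)$ splits.

Let $\mathcal C=\operatorname{Hom}_R(F_*R(\lfloor p\Delta\rfloor),R)$. View its elements as additive maps $\phi:\mathcal K\to\mathcal K$ with $\phi(a^pb)=a\phi(b)$. Consider the ideal
$$I=\{a\in R:\ \phi(a)\in\mathfrak m\text{ for all }\phi\in\mathcal C\}.$$
The splitting above shows that $1\notin I$ in case (i), and that $f^{p-1}\notin I$ in case (ii).

Put $g=s$ in case (i) and $g=f$ in case (ii). We claim that
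$$\mathcal C\to R^{\oplus p},\qquad \phi\mapsto(\phi(1),\phi(g),\dots,\phi(g^{p-1}))$$
is surjective. If not, Nakayama's lemma gives $c_0,\dots,c_{p-1}$, each zero or a unit and not all zero, with $\sum c_i^pg^i\in I$. In case (i) this sum is a unit. In case (ii) it is a unit times $f^j$ with $j\le p-1$. Both are impossible.

Choose $\phi\in\mathcal C$ with $\phi(g^{p-1})=1$ and $\phi(g^i)=0$ for $0\le i<p-1$. For $u\in\mathcal K$, the element $s-u^p$ differs from $g$ by a $p$-th power. The binomial theorem gives
$$\phi\big((s-u^p)^{p-1}\big)=1.\tag{3}$$

By duality, $\phi$ defines a $\mathbb Q$-divisor $\Delta_\phi\ge\lfloor p\Delta\rfloor/(p-1)$ with $(p-1)(K_X+\Delta_\phi)\sim0$. On any birational model, $\phi$ defines the crepant pull-back of $\Delta_\phi$. Standard coefficients satisfy $\lfloor p\Delta\rfloor\ge(p-1)\Delta$, so $\Delta_\phi\ge\Delta$.

Put $\alpha=A_{X,\Delta_\phi}(G)\le A_{X,\Delta}(G)$. On the valuation ring $V$ of $G$ we have
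$$\phi(h)=\Phi\big(\varpi^{(p-1)(1-\alpha)}h\big)$$
for a generator $\Phi$ of $\operatorname{Hom}_V(F_*V,V)$. Since $\Phi(\varpi^pV)\subset\varpi V$, the equality $\phi(h)=1$ forces $\operatorname{ord}_Gh\le(p-1)\alpha$. Now (3) gives $\operatorname{ord}_G(s-u^p)\le\alpha$. ∎

## 4. Log Fano pairs over imperfect fields

### 4.1. Codimension one

**Proposition 4.1.** *In the setting of Theorem C, $S$ is geometrically normal and every component of $\Delta$ is geometrically reduced.*

*Proof.* We may assume that $K$ is separably closed. Every finite extension of $K$ is then separably closed, of degree a power of $p$.

If $\dim S=1$, then $S\cong\mathbb P^1_K$. The points of $\Delta$ have degree at most $3<p$, so they are rational.

Now let $\dim S=2$ and $p\ge13$. Let $Y\to S$ be the minimal resolution. Add to $\Delta$ the divisor $\frac1nD$, where $D$ is a general member of a very ample system $|-n(K_S+\Delta)|$ and $n\ge2$. The crepant pull-back $B$ on $Y$ has coefficients $b(C)\in[0,1)$, and $K_Y+B\equiv0$. Since $S$ is $S_2$, it suffices to prove the following.

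**Claim.** *For every integral curve $C\subset Y$, the surface $Y$ is smooth over $K$ at the generic point of $C$. If $b(C)\ge\frac12$, then $C$ is geometrically reduced.*

Let $W$ be any regular projective surface birationally dominated by $Y$, and let $B_W$ be the push-forward of $B$. Then $K_W+B_W\equiv0$ and $Y\to W$ is crepant. So every point of $W$ that is blown up in $Y$ has $\operatorname{mult}B_W\ge1$. We record four facts.

**(a)** If $\Gamma\cong\mathbb P^1_\kappa$ is a curve on $W$ and $b=b(\Gamma)$, then adjunction gives
$$\deg_\kappa(B_W-b\Gamma)|_\Gamma=2+(1-b)\deg_\kappa\Gamma|_\Gamma .$$

**(b)** *If $K_W^2<0$, there is a curve $\Gamma\cong\mathbb P^1_\kappa$ with $K_W\cdot\Gamma>0$ and $b(\Gamma)\ge\frac13$.* Indeed, $-K_W$ is not nef, so some $\Gamma$ has $K_W\cdot\Gamma>0$. Then $B_W\cdot\Gamma<0$, so $\Gamma^2<0$ and $(K_W+\Gamma)\cdot\Gamma<0$. By (Q7), $\Gamma\cong\mathbb P^1_\kappa$, and $\deg_\kappa\Gamma|_\Gamma\le-3$. The left side of (a) is nonnegative, so $b(\Gamma)\ge\frac13$.

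**(c)** *If $W$ is a Hirzebruch surface, a fibre over a non-rational point has coefficient at most $2/p$.* Apply (a) to a section of nonpositive self-intersection.

**(d)** *Suppose $P\in W$ is blown up in $Y$ and lies on $\Gamma\cong\mathbb P^1_\kappa$, where $\Gamma^2\le0$ and $b(\Gamma)<\frac12$. Then $\kappa(P)=\kappa$.* Otherwise (a) gives $\operatorname{mult}_PB_W<\frac12+\frac2p<1$.

Run a $K_Y$-MMP $Y\to Y_0$. By (Q6), $Y_0$ is either a smooth del Pezzo surface of Picard rank one or a smooth conic bundle over a regular curve of genus zero. As $K$ is separably closed, $Y_0$ is $\mathbb P^2_K$ or a Hirzebruch surface.

Suppose $C$ is not contracted on $Y_0$. Smoothness is clear. If $C$ is not geometrically reduced, its intersection numbers on $Y_0$ are divisible by $p$. Intersecting with a line or a fibre, or using (c), gives $b(C)\le3/p<\frac12$.

Suppose now that $C$ is contracted. Blow up its successive centres $P_i\in Y_i$ to obtain
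$$Y_0\leftarrow Y_1\leftarrow\dots\leftarrow Y_l ,$$
with exceptional curves $E_{i+1}\cong\mathbb P^1_{\kappa(P_i)}$ and $E_l=C$. All the $Y_i$ are dominated by $Y$. If every $P_i$ is rational, the Claim is clear. Otherwise we prove:

$(\dagger)$ *We have $b(C)<\frac12$. There are a morphism $g$ from a neighbourhood of $C\subset Y_l$ to $\mathbb P^1_K$ and a closed point $Q$ such that $C\cong\mathbb P^1_{\kappa(Q)}$ is a component of $g^*Q$ of multiplicity one.*

This makes $g$ smooth at the generic point of $C$, and so proves the Claim.

**Case 1: $g:Y_0\to\mathbb P^1_K$ is a Hirzebruch surface and $Q=g(P_0)$ has degree $q\ge p$.**

We show inductively that each $P_i$ is a smooth $\kappa(Q)$-rational point of the fibre over $Q$. If this holds for all earlier centres, the fibre on $Y_i$ is a reduced tree of copies of $\mathbb P^1_{\kappa(Q)}$. When it is reducible, its leaves are $(-1)$-curves. By contracting leaves we can make any component a fibre of a Hirzebruch surface. So every component has coefficient at most $2/p$ by (c), and $\kappa(P_i)=\kappa(Q)$ by (d).

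Suppose $P_i$ is a node $F_1\cap F_2$. Contract all the other components and blow up the node. This gives a surface $W$ dominated by $Y$ whose only singular fibre is
$$g^*Q=F_1+2F_0+F_2 .$$
Here $F_1$ and $F_2$ are $(-2)$-curves over $\kappa(Q)$, and $K_W^2=8-2q<0$.

Take $\Gamma\cong\mathbb P^1_\kappa$ as in (b). It is horizontal, because $K_W$ is nonpositive on vertical curves. A rational fibre $F$ has $B_W\cdot F=2$, so $\Gamma\cdot F\le6$. Since $[\kappa:K]$ divides $\Gamma\cdot F$, we get $\kappa=K$.

The point $Q$ has an equation $z^q-c$ with $c\in K\setminus K^p$. A derivation $\partial$ of $K$ with $\partial c=1$ extends to $\mathcal O_{\mathbb P^1_K}=\mathcal O_\Gamma$. It sends the pull-back of $z^q-c$ to $-1$, so $g^*Q|_\Gamma$ is reduced. Hence $\Gamma$ misses $F_0$, and we may assume it meets $F_1$.

Applying (a) to $F_1$ gives $2b(F_1)\ge b(\Gamma)\ge\frac13$. Applying (a) to $\Gamma$ then gives $2\ge q\,b(F_1)\ge13/6$, a contradiction. This completes the induction and proves $(\dagger)$.

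**Case 2: all other cases.**

Let $P=P_i$ be the first non-rational centre, of degree $q\ge p$. We first find a curve $\Gamma\cong\mathbb P^1_K$ on $Y_i$ through $P$ with $\Gamma^2\le4$. If $i>0$, take $E_i$. If $i=0$ and $Y_0$ is a Hirzebruch surface, take the fibre.

If $i=0$ and $Y_0=\mathbb P^2_K$, then $K_{Y_1}^2=9-q<0$. Take the curve on $Y_1$ given by (b). Let $\delta\ge1$ be the degree of its image in $\mathbb P^2$, and let $\mu$ be the multiplicity of that image at $P$. Its coefficient is at least $\frac13$, so $\delta\le9$ and its field of constants is $K$. Adjunction gives
$$(\delta-1)(\delta-2)=q\,\mu(\mu-1).$$
Since $p\ge13$ divides $q$, we get $\delta\le2$. The curve is $K_{Y_1}$-positive, so $\mu>0$. Its image is therefore a line or a smooth conic through $P$, as required.

Lift an affine coordinate of $\Gamma$ to $g\in\mathcal O_{Y_i,P}$. Put $Q=g(P)$ and $F=g^*Q$. Then $\kappa(Q)=\kappa(P)$ and $F|_\Gamma=P$. By (a), the coefficient of $P$ in $(B_{Y_i}-b(\Gamma)\Gamma+\frac12F)|_\Gamma$ is at most $\frac6{13}+\frac12<1$. By inversion of adjunction, $(Y_i,B_{Y_i}+\frac12F)$ is klt at $P$.

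Thus $\frac12\operatorname{ord}_{E_j}F<1-b(E_j)$ for all $j>i$. It follows that $\operatorname{ord}_{E_j}F=1$ and $b(E_j)<\frac12$. By (d), all later centres have residue field $\kappa(P)$. This proves $(\dagger)$. ∎

### 4.2. Closed points

We need two lemmas. The first is the gap at $5/6$ for log canonical thresholds, which is classical over $\mathbb C$ (Shokurov, Kollár).

**Lemma 4.2.** *Let $(y\in S,\Delta)$ be a local surface pair with standard coefficients, and let $D$ be an effective Cartier divisor. If $(S,\Delta+\frac56D)$ is klt, then $(S,\Delta+D)$ is lc.*

*Proof.* The divisor $D$ is reduced and shares no component with $\Delta$. By [ST, Lemma 5.6], there is a birational morphism $h:S'\to S$ whose exceptional locus is a regular curve $C$ of genus zero, such that $(S',C+\Delta'+\frac56D')$ is plt and $-(K_{S'}+C+\Delta'+\frac56D')$ is $h$-ample. Here primes on divisors denote strict transforms.

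By (Q2), the different has coefficients of the form $1-\frac1{6r}$ at the points of $C\cap D'$. These become $1$ when $\frac56D'$ is replaced by $D'$. The other coefficients are standard.

Take degrees over $H^0(\mathcal O_C)$. Let $a$ be the total degree of the points of $C\cap D'$, and let $\beta$ be the degree of the rest of the different. Then $\frac56a+\beta<2$, so $a\le2$. A sum of standard coefficients never lies in $(0,\frac12)$ or in $(1,\frac76)$. So $a=2$ forces $\beta=0$, and $a=1$ forces $\beta\le1$. In all cases $a+\beta\le2$.

Therefore $K_{S'}+C+\Delta'+D'=h^*(K_S+\Delta+D)+\alpha C$ with $\alpha\ge0$. The pair $(S',C+\Delta'+D')$ is lc by inversion of adjunction, so $(S,\Delta+D)$ is lc. ∎

The second lemma is an infinitesimal form of the Shokurov–Kollár connectedness principle.

**Lemma 4.3.** *Let $(Z,B)$ be a projective surface pair over an algebraically closed field with $p>5$. Suppose $\lfloor B\rfloor=0$ and $-(K_Z+B)$ is ample. If $G$ is centred at a closed point $z$ and $0\neq\theta\in\mathfrak m_z$, then $A_{Z,B}(G)+\operatorname{ord}_G\theta>0$.*

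*Proof.* We may assume that $(Z,B)$ is not klt. Take a log resolution $\mu:W\to Z$ on which $G$ appears, and write $K_W+B_W=\mu^*(K_Z+B)$. The divisor
$$D=-\lfloor B_W\rfloor=K_W+\{B_W\}-\mu^*(K_Z+B)$$
is exceptional and not effective. We claim that $H^1(W,\mathcal O_W(D))=0$.

Write $D\sim_{\mathbb Q}K_W+\Theta+L$ with $(W,\Theta)$ klt and $L$ ample, and run a $D$-MMP. The push-forwards of $L$ remain ample. For each step $h:W_1\to W_2$ we have $h_*\mathcal O(D_1)=\mathcal O(D_2)$, because $D_1\ge h^*D_2$. Also $R^1h_*\mathcal O(D_1)=0$ by (Q2). So $H^1$ does not change.

Suppose the MMP ended with a nef divisor. Then $D=P+N$ with $P$ nef and $N\ge0$. Intersecting with the pull-back of an ample divisor on $Z$ shows that $N$ is exceptional and, by the Hodge index theorem, that $P\equiv0$. Then $D=N$ is effective, a contradiction.

So the MMP ends with a Mori fibre space. If the base is a point, $H^1$ vanishes by (Q5). If the base is a curve, the direct image of the resulting sheaf vanishes by negativity, and the first higher direct image vanishes by (Q2). This proves the claim.

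The ideal $J=\mu_*\mathcal O_W(D)$ has finite cosupport, and $H^1(Z,J)=0$ by the Leray spectral sequence. So $\mathcal O_Z/J$ has length at most one, and $\theta\in J_z$. Hence
$$\operatorname{ord}_G\theta\ge\lfloor1-A(G)\rfloor>-A(G).\qquad∎$$

**Proposition 4.4.** *In the setting of Theorem C, let $s\in K\setminus K^p$, $y\in S$ and $u\in\mathcal O_{S,y}$. Put $f=s-u^p$. Then $(S,\Delta+\operatorname{div}f)$ is lc at $y$. Consequently $(S,\Delta+\frac{p-1}p\operatorname{div}f)$ is strongly $F$-regular at $y$.*

*Proof.* We have $f\ne0$, since $K$ is algebraically closed in $K(S)$. For the first assertion we may assume that $K$ is separably closed.

By Proposition 4.1 and Lemma 3.1, prime divisors on $S$ have $m\le1$, and components of $\Delta$ have $m=0$. So $\operatorname{div}f$ is reduced and shares no component with $\Delta$. This proves the assertion in codimension one.

Suppose it fails at a closed point $y$ of a surface $S$. By Lemma 4.2, some $G$ centred at $y$ has $A(G)\le\frac56\operatorname{ord}_Gf$. Pass to $K(s^{1/p})$ and put $\theta=s^{1/p}-u$. This function vanishes at the point over $y$. Since $m(G)\ge\operatorname{ord}_Gf$, formula (2) gives
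$$A(G')+\operatorname{ord}_{G'}\theta\le e\operatorname{ord}_G(f)\Big(\frac56-\frac{p-1}p+\frac1p\Big)=e\operatorname{ord}_G(f)\Big(\frac2p-\frac16\Big)<0,$$
because $p\ge13$.

Under each further extension of the ground field of degree $p$, the order of $\theta$ is multiplied by the ramification index $e$. By (2), the new log discrepancy is at most $e$ times the old one. So the inequality persists over every finite extension, and hence over $\bar K$. By Proposition 4.1, Lemma 4.3 applies to $(S_{\bar K},\Delta_{\bar K})$, and we have a contradiction.

Finally, $(S,\Delta+\frac{p-1}p\operatorname{div}f)$ is klt at $y$ with standard coefficients, so (Q3) applies. ∎

*Proof of Theorem C.* We may assume that $K$ is separably closed. Let $s\in K\setminus K^p$. At each point $y\in S$, Lemma 3.3 applies. If $s\notin\kappa(y)^p$, use case (i) and (Q3). Otherwise use case (ii) and Proposition 4.4.

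By Corollary 3.2, the base change to $K(s^{1/p})$ again satisfies the hypotheses of Theorem C. By induction the same holds over every finite extension, and the conclusion over $\bar K$ follows. ∎

## 5. Klt singularities

Throughout this section, $(R,\mathfrak m,\kappa)$ and $\Delta$ are as in Theorem D, and $X=\operatorname{Spec}R$.

**Lemma 5.1.** *There is a projective birational morphism $h:Y\to X$ whose exceptional locus is a prime divisor $E$, equal to the reduced closed fibre, with the following properties. The divisor $-E$ is $\mathbb Q$-Cartier and ample, and $(Y,E+\Delta_Y)$ is plt, where $\Delta_Y=h^{-1}_*\Delta$.*

*Proof.* For $d=2$ this is [ST, Lemma 5.6]. For $d=3$ we recall the usual construction (cf. [Xu, Lemma 1]).

By (Q1), take a log resolution $\mu:W\to X$ with $\mathfrak m\mathcal O_W=\mathcal O_W(-F)$ and an effective exceptional divisor $N$ with $-N$ ample. Let $M$ be a small general rational perturbation of $F+\epsilon N$ with the same support, where $0<\epsilon\ll1$. Then $-M$ is ample. The minimum
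$$c=\min_{G\subset\operatorname{Supp}M}\frac{A(G)}{\operatorname{coeff}_GM}$$
is attained at a unique component $E$, which lies over the closed point.

Choose a general $T\sim_{\mathbb Q}-cM$ with small coefficients, and put $D=\mu_*T$. Then $\mu^*D=T+cM$. So $(X,\Delta+D)$ is lc, and $E$ is its only divisor of log discrepancy zero.

For small $\eta>0$, the divisor $E$ has log discrepancy in $(0,1)$ for the klt pair $(X,\Delta+(1-\eta)D)$. By (Q1), we can extract $E$ and no other divisor, and then pass to the ample model $Y$ of $-E$. The pair $(Y,E+\Delta_Y+h^{-1}_*D)$ is plt, and $h^{-1}_*D$ is $\mathbb Q$-Cartier. Hence $(Y,E+\Delta_Y)$ is plt. ∎

The normalization of $E$ with its different is klt with standard coefficients. By (Q3) and (Q4), $E$ is normal and $(Y,\Delta_Y+cE)$ is strongly $F$-regular for $0\le c<1$. Let $\Delta_E$ be the different. Since
$$K_Y+E+\Delta_Y=h^*(K_X+\Delta)+A_{X,\Delta}(E)\,E,$$
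the pair $(E,\Delta_E)$ is log Fano.

**Lemma 5.2.** $H^0(E,\mathcal O_E)=\kappa$.

*Proof.* It suffices to show that $R^1h_*\mathcal O_Y(-E)=0$. For $d=2$ this follows from (Q2). For $d=3$ we follow the method of [HW]. Put
$$\mathcal F_n=\mathcal O_Y(-nE)/\mathcal O_Y(-(n+1)E).$$
By Serre vanishing and descending induction, it is enough to show that $H^1(E,\mathcal F_n)=0$ for $n\ge1$.

First, $\mathcal O_Y(D)$ is Cohen–Macaulay for every $\mathbb Q$-Cartier Weil divisor $D$. Indeed, at a closed point $y$ the modules $\mathcal O_{Y,y}(jD)$ fall into finitely many isomorphism classes. So some $c\ne0$ kills all their local cohomology in degrees less than 3. By strong $F$-regularity, the map $\mathcal O_{Y,y}(D)\to F^a_*\mathcal O_{Y,y}(p^aD)$ given by $b\mapsto cb^{p^a}$ splits for some $a$. It is zero on local cohomology in those degrees, which therefore vanishes. It follows that $\mathcal F_n$ is reflexive of rank one on $E$.

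Choose $D_n\sim-nE$ not containing $E$ in its support, and put $L_n=\lceil D_n|_E-\Delta_E\rceil$. Localize $Y$ at a codimension one point of $E$, and take a log resolution $g:W\to Y$ of this local surface. Write
$$K_W+E_W+B_W=g^*(K_Y+E+\Delta_Y),\qquad L=\lceil g^*D_n-B_W\rceil .$$
Since the pair is plt, $g_*\mathcal O_W(L)=\mathcal O_Y(D_n)$. By (Q2), $R^1g_*\mathcal O_W(L-E_W)=0$. So at this point, restriction maps $\mathcal O_Y(D_n)$ onto $\mathcal O_E(L_n)$. By reflexivity, $\mathcal F_n\cong\mathcal O_E(L_n)$.

Restrictions of sections of $\mathcal O_Y(D_n)$ have poles bounded by $D_n|_E$. The surjectivity therefore also gives $L_n\le D_n|_E$. Thus
$$\Gamma_n=L_n-D_n|_E+\Delta_E$$
satisfies $0\le\Gamma_n\le\Delta_E$, and $L_n-K_E-\Gamma_n=D_n|_E-K_E-\Delta_E$ is ample.

By Theorem C, $(E,\Delta_E)$ remains log Fano over the algebraic closure of $H^0(E,\mathcal O_E)$. Now (Q5) and flat base change give $H^1(E,\mathcal F_n)=0$. ∎

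*Proof of Theorem D.* Choose $n$ with $1/n<A_{X,\Delta}(E)$, and put $\Theta=\Delta_Y+(1-\frac1n)E$. Let $y\in E$ be a closed point in the closure of the centre of $G$ on $Y$. We check that Lemma 3.3 applies to $(\mathcal O_{Y,y},\Theta)$.

If $s\notin\kappa(y)^p$, case (i) applies. Otherwise choose $u_0\in\mathcal O_{Y,y}$ with $f=s-u_0^p\in\mathfrak m_y$. By Lemma 5.2, $s|_E$ is not a $p$-th power in $H^0(E,\mathcal O_E)$. By Proposition 4.4, the pair $(E,\Delta_E+\frac{p-1}p\operatorname{div}(f|_E))$ is strongly $F$-regular at $y$. By (Q4), so is $(Y,\Theta+\frac{p-1}p\operatorname{div}f)$. So case (ii) applies.

In both cases,
$$m(G)\le A_{Y,\Theta}(G)=A_{X,\Delta}(G)-\big(A_{X,\Delta}(E)-\tfrac1n\big)\operatorname{ord}_GE .$$
If $G$ is centred at the closed point of $X$, then $\operatorname{ord}_GE>0$, which gives strictness. ∎

**Corollary 5.3.** *Let $(d,p)$ be admissible. Let $(V,B)$ be a pair with standard coefficients, of finite type over a finitely generated extension $K$ of $k$. Let $y\in V$ be a klt point of codimension $d$ with $\kappa(y)/K$ separable, and let $\bar y\in V_{\bar K}$ lie over $y$. Then $(V_{\bar K},B_{\bar K})$ is normal and klt at $\bar y$. Every log discrepancy $\le1$ of a divisor centred at $\bar y$ is the log discrepancy of a divisor centred at $y$.*

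*Proof.* It suffices to treat finite extensions of $K$. Such an extension is a separable extension followed by extensions $K'\subset K'(s^{1/p})$ with $s\notin K'^p$. The separable step is étale. At each later step the residue field is separable over $K'$, so $s$ is not a $p$-th power in it. Apply Theorem D and Corollary 3.2. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $p\ge5$, and let $x$ be a codimension two point of the pair $(X,\Delta)$ in Theorem A. Then $(\operatorname{Spec}\mathcal O_{X,x},\Delta)$ has a log resolution on which all exceptional curves, and their intersections with each other and with the strict transform of $\operatorname{Supp}\Delta$, are smooth over $\kappa(x)$.*

For $\Delta=0$, compare [Sa, Section 4].

*Proof.* Take the minimal resolution, and then blow up points where the total reduced divisor is not simple normal crossing. We may check the assertion after strict henselization. Let $\kappa$ be the resulting separably closed residue field. Write $D$ for the strict transform of $\operatorname{Supp}\Delta$ at each stage.

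On the minimal resolution, each exceptional curve $E_i$ has $A(E_i)\le1$, and $E_i\cong\mathbb P^1_{\kappa_i}$ by (Q7). If $\kappa_i\ne\kappa$, some element of $\kappa\setminus\kappa^p$ is a $p$-th power in $\kappa_i$. For a lift $s$ of it, $m(E_i)\ge1\ge A(E_i)$. This contradicts the strict inequality of Theorem D on an étale neighbourhood of $x$. So $\kappa_i=\kappa$.

The singularity is rational, so $E_i\cdot E_j\le1$ for $i\ne j$. The coefficients of $\Delta$ are at least $\frac12$, so adjunction on $E_i$ gives $D\cdot E_i\le3$. The klt condition shows that $D$ has multiplicity at most 3 at every point.

Residue degrees are powers of $p\ge5$. Hence every singular point of the total reduced divisor is $\kappa$-rational. This persists when we blow up such a point, because the new exceptional curve is $\mathbb P^1_\kappa$ and meets $D$ in degree at most 3. ∎

Suppose a klt pair of dimension at least two has a log resolution with crepant boundary $\sum b_iB_i$. By [Ko, Corollary 2.11], its mld is the least of the numbers
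$$2,\qquad 2-b_i,\qquad 1-b_i\ \ (B_i\text{ exceptional}),\qquad 2-b_i-b_j\ \ (i\ne j,\ B_i\cap B_j\ne\emptyset).\tag{4}$$

Let $K$ be the function field of the dual projective space, and let $H_K$ be the generic hyperplane section. By the classical Bertini theorems, $H_{\bar K}$ is normal and is transversal to every smooth locally closed subvariety of $X$ defined over $k$. We first prove the theorem for $H_{\bar K}$.

**Step 1: codimension two.** Spread out the resolutions of Lemma 6.1 at the finitely many codimension two points where $(X,\Delta)$ is not simple normal crossing. We obtain a closed set $Z\subset X$ of codimension at least 3 and a finite open cover of $X\setminus Z$ with the following property. Each open set $U$ of the cover has a log resolution $\mu:W\to U$ that is an isomorphism outside a smooth, possibly empty, subvariety $\Sigma$ of codimension two. Every stratum contained in the exceptional locus is smooth over $\Sigma$.

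The hyperplane is transversal to $\Sigma$, so its pull-back is transversal to those strata. Away from the exceptional locus it is transversal to all strata. So $\mu$ restricts to a log resolution of $H_{\bar K}\cap U$. By adjunction, the crepant boundary is the restriction of the one on $W$.

By (4), the pair on $H_{\bar K}\setminus Z$ is klt with mld at least $\operatorname{mld}(X,\Delta)$. This is all we need for $d=2$.

**Step 2: codimension three.** Let $d=3$, and let $\bar y$ be a generic point of $Z\cap H_{\bar K}$ of codimension 3 in $H_{\bar K}$. Let $y\in H_K$ and $x\in X$ be its images. Then $x$ is a generic point of $Z$ of codimension 3, and $y$ is the generic point of the generic hyperplane section of $\overline{\{x\}}$. By Bertini's theorem, $\kappa(y)/K$ is separable.

The scheme $H_K$ is a localization of a projective bundle over $X$. A log resolution of $\operatorname{Spec}\mathcal O_{X,x}$ therefore pulls back to one of $\operatorname{Spec}\mathcal O_{H_K,y}$. By (4), the latter pair is klt with mld at least $\operatorname{mld}(X,\Delta)$.

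By Corollary 5.3, the pair on $H_{\bar K}$ is klt at $\bar y$. Moreover, each divisor centred at $\bar y$ has log discrepancy at least $\operatorname{mld}(X,\Delta)$ or greater than 1. The other exceptional divisors over this local ring are covered by Step 1. Spreading out a log resolution of the local ring and using (4), we obtain (1) on a neighbourhood of $\bar y$.

**Step 3: specialization.** We have covered $H_{\bar K}$, outside a closed subset of codimension greater than $d$, by finitely many open sets. Each has a log resolution, is klt, and satisfies (1).

These data spread out over a $k$-variety dominating the dual projective space. After shrinking it, every closed fibre has log resolutions with the same coefficients, exceptional divisors and incidences, and the omitted subset still has codimension greater than $d$. By (4), the theorem holds for a dense open set of hyperplanes over $k$. ∎

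## 7. Counterexamples

*Proof of Theorem B.* Put $r=n-2$.

**Choice of exponents.** We need integers $a_1,\dots,a_r\ge2$, prime to $p$, with
$$\sum_i\frac1{a_i}+\frac1p<1<\sum_i\frac1{a_i}+\frac2p.\tag{5}$$
For $p=2,3,5,7,11$ the shortest choices below are $(3)$, $(2)$, $(2,4)$, $(2,3)$, $(2,3)$.

Choose $j$ with $0\le j<r$ and $2M_j\le p<2M_{j+1}$, and write $M=M_j$. Put $a_i=M_{i-1}+1$ for $i\le j$. Then $a_i<p$ and $\sum_{i\le j}1/a_i=1-1/M$.

Let $a_{j+1}$ be the least integer $a>M$ with $\frac1M-\frac1a>\frac1p$. The sequence $\frac1M-\frac1a$ starts at $1/M_{j+1}<2/p$, and each term is less than twice the preceding one. So $\frac1M-\frac1{a_{j+1}}<\frac2p$. If $p$ is odd, then $a_{j+1}\le2M<p$. If $p=2$, then $a_1=3$. Take the remaining $a_i$ very large and prime to $p$. Then (5) holds.

**The variety.** Let
$$\tilde X=\Big\{\Phi:=\sum_{i=1}^r x_i^{a_i}+z^p-sw^p=0\Big\}\subset\mathbb A^n_{x,z,w}\times\mathbb G_{m,s}.$$
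It is smooth outside the curve $\{0\}\times\mathbb G_m$, hence normal.

Every partial sum of the terms of $\Phi$ defines a smooth or empty hypersurface in the torus. To see this, differentiate with respect to some $x_i$ or with respect to $s$. So a smooth toric modification of $\mathbb A^n$ refining the Newton fan of $\Phi$ gives a log resolution of $(\mathbb A^n\times\mathbb G_m,\tilde X)$.

The toric divisor with weight vector $v$ has log discrepancy $|v|-v(\Phi)$, where $|v|$ is the sum of the weights. This is positive, by (5) and the inequality
$$|v|\ge\Big(\sum_i\frac1{a_i}+\frac2p\Big)v(\Phi).$$
By adjunction, $\tilde X$ is klt.

Fix a rational number $\epsilon>0$, smaller than $1/p$ and all the $1/a_i$, with
$$\sum_i\frac1{a_i}+\frac1p+\epsilon<1 .$$
Put $D=p\prod a_i$, and choose a prime $\ell>D/\epsilon$. Let $\mu_\ell$ act on $x_i,z,w,s$ with weights $D/a_i,\ D/p,\ D/p,\ 0$. The action preserves $\tilde X$ and is free outside $\{0\}\times\mathbb G_m$. Put
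$$X=\tilde X/\mu_\ell .$$
A Galois cover of degree prime to $p$ that is étale in codimension one preserves and reflects both the klt and the lc property [Ko, Corollary 2.43]. So $X$ is klt. It is smooth outside a curve $\Gamma\cong\mathbb G_m$.

**The hyperplane section.** In any embedding, a general hyperplane section $H$ is smooth outside $H\cap\Gamma$, and it meets $\Gamma$ transversally at some point $s=\alpha^p$. Lift a local equation of $H$ to an invariant function on $\mathbb A^n\times\mathbb G_m$. It has the form
$$h=h_0(s)+(\text{terms of weighted degree at least }\ell),$$
where $h_0$ has a simple zero at $\alpha^p$.

So $V=\{h=0\}$ is smooth at $(0,\alpha^p)$, with local coordinates $x_1,\dots,x_r$, $z'=z-\alpha w$ and $w$. On $V$, the function $\varphi=s-\alpha^p$ vanishes to order at least $\ell/D$. The preimage $\tilde H\subset V$ of $H$ has the equation
$$\sum_ix_i^{a_i}+z'^{\,p}-\varphi w^p=0 .$$
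This is an isolated hypersurface singularity of dimension at least two, so it is normal.

Give $x_i,z',w$ the weights $1/a_i,\ 1/p,\ \epsilon$. Then $\varphi w^p$ has weight greater than 1, so the initial form of the equation is $\sum x_i^{a_i}+z'^{\,p}$. This defines a nonempty smooth hypersurface in the torus. On the weighted blow-up, the strict transform of $\tilde H$ therefore meets the open orbit of the exceptional divisor transversally.

By adjunction, we get a divisor over $\tilde H$ whose log discrepancy is a positive multiple of
$$\sum_i\frac1{a_i}+\frac1p+\epsilon-1<0 .$$
So $\tilde H$ is not lc, and neither is $H=\tilde H/\mu_\ell$. ∎

**Remark.** The klt statement in Theorem A needs a restriction on the coefficients in every characteristic. Let $D=\{x^p=sy^p\}\subset\mathbb A^3$. Blowing up the $s$-axis gives a log resolution, which shows that $(\mathbb A^3,cD)$ is klt for $c<2/p$.

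A general plane has an equation $s=\alpha^p+\lambda(x,y)$ with $\lambda$ linear. On it, $D$ becomes $(x-\alpha y)^p=\lambda y^p$. Give $x-\alpha y$ and $y$ the weights $p+1$ and $p$. This shows that the restricted pair is not lc for $c>\frac1p+\frac1{p+1}$.
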